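# A short proof of the sharp lower bounds for nodal and positivity sets of harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Wang recently proved that the nodal volume of a harmonic function vanishing at the centre of a ball is at least a constant times its doubling index $N$. He also proved that the positivity set has volume at least $c(\log(1+N))^{1-n}$. We give short, self-contained proofs of both theorems, based on one lemma about positive polynomials of one variable. The nodal estimate needs no compactness argument, Remez inequality or frequency function. It does not use Nadirashvili's conjecture (Logunov's theorem), which it yields as a corollary.

## 1. Introduction

Let $n\ge2$ and $B_r=B(0,r)\subset\mathbb R^n$. For a real harmonic function $u\not\equiv0$ put
$$
Z=\{u=0\},\qquad M(r)=\sup_{B_r}|u|,\qquad N=\log_2\frac{M(1)}{M(1/2)} .
$$
We write $|E|$ for Lebesgue measure and $\langle f\rangle_B$ for the average of $f$ over a ball $B$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$ and may change from line to line.

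**Theorem 1** (Wang [W, Theorem 1.4]). *If $u\not\equiv0$ is harmonic in $B_4$, then*
$$
N\le C\bigl(1+\mathcal H^{n-1}(Z\cap B_2)\bigr).
$$
*If moreover $u(0)=0$, then $\mathcal H^{n-1}(Z\cap B_2)\ge c\,(1+N)$.*

**Theorem 2** (Wang [W, Theorem 1.6]). *If $u\not\equiv0$ is harmonic in $B_1$ and $u(0)=0$, then*
$$
|\{u>0\}\cap B_{1/2}|\ge c\,\bigl(\log(1+N)\bigr)^{1-n}.
$$

### Previous results

In the plane, Theorem 1 is classical and Theorem 2 is due to Nazarov, Polterovich and Sodin [NPS]. For $n\ge3$ and $u(0)=0$, the history is as follows.

- Nazarov, Polterovich and Sodin [NPS] bounded the volume of the positivity set below by a multiple of $N^{1-n}$.
- Logunov [L] proved Nadirashvili's conjecture, $\mathcal H^{n-1}(Z\cap B_1)\ge c$, by a multiscale argument that also covers smooth metrics.
- Logunov, Priya and Sartori [LPS] proved $\mathcal H^{n-1}(Z\cap B_2)\ge c_\varepsilon N^{1-\varepsilon}$ and recorded the linear bound as a conjecture.
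- Wang [W] proved Theorems 1 and 2 and gave examples showing that both are sharp. Following an observation of Greilhuber, Logunov and Sodin, he also reproved Nadirashvili's conjecture, using an additional argument about balls of almost minimal nodal density.

To my knowledge, [W] contains the only previous proofs of the two theorems for $n\ge3$.

### What is new

The contribution of this paper is a simpler proof. Theorem 1 is proved in full in Sections 2–4, and the argument differs from Wang's in four ways.

1. We work with $P=1+p^2$, where $p$ is a Taylor polynomial of $u$. One application of the maximum principle, with an explicit barrier, then replaces the compactness theory of [W, §2].
2. We restrict $P$ to lines through a single point where $|u|$ is large. This removes the spherical harmonics and the Remez inequality of [W, §4].
3. We find that point by maximizing $(2-|x|)^{n-1}\log^+|u(x)|$. This replaces the frequency function, the stable ball lemma [LPS, Lemma 6.5] and the summation over layers in [W, §5].
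4. We produce small balls in which each sign occupies a fixed proportion of the volume. So neither Logunov's theorem nor a minimal density argument is needed.

The same local estimate gives Theorem 2 in Section 5. All constants are effective.

Several ideas are borrowed. Detecting growth through the logarithmic derivative on lines is Wang's idea, as is treating that derivative by reflecting zeros and applying a Möbius map. Lemma 3(a) is a quantitative polynomial counterpart of [W, Corollary 2.2]. Step 3 of Section 3 is a one-sided polynomial form of the small cube estimate of Donnelly and Fefferman [DF, Proposition 5.11]. Passing from such an estimate to balanced signs and nodal volume follows their strategy. Section 5 uses frequency layers as in [LPS, W]. No result of these papers is assumed.

### Standard facts

Besides the mean value property, we use two textbook estimates for a function $u$ harmonic in $B(x,r)$; see [E, §2.2.3] and [GT, Theorem 2.10]. For unit vectors $\xi$ and integers $k\ge1$,
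$$
r|\nabla u(x)|\le C_0\langle|u|\rangle_{B(x,r)},
\qquad
|\partial_\xi^k u(x)|\le\Bigl(\frac{nk}{r}\Bigr)^k\sup_{B(x,r)}|u|,
\tag{1}
$$
where $C_0=C_0(n)$.

## 2. Two lemmas

The first lemma concerns a positive polynomial of degree at most $m$. Part (a) says that if it drops by a factor exponential in $m$, then its logarithmic derivative is at least of order $m$ on a set of definite length. Part (b) says that near most points it increases by only a bounded factor over distances of order $1/m$.

**Lemma 3.** *Let $m\ge1$, and let $P$ be a polynomial of degree at most $m$ that is positive on $\mathbb R$.*

*(a) If $t>0$ and $P\le e^{-64tm}P(0)$ on $[1,2]$, then the set*
$$
S=\{x\in(-4,4):|P'(x)|>tmP(x)\}
$$
*has length at least $t^3$.*

*(b) For every $r>0$, with an absolute constant $C$,*
$$
\int_{-4}^4\Bigl(\max_{|s|\le r}\log\frac{P(x+s)}{P(x)}\Bigr)^{1/2}dx\le C\sqrt{mr}.
$$

*Proof.* We may assume that $P$ is not constant. Replacing a zero by its conjugate does not change $|P|$ on $\mathbb R$. Hence $P(x)=\gamma\prod_j|x-\alpha_j|$ for real $x$, with $\gamma>0$, at most $m$ factors, and all $\operatorname{Im}\alpha_j<0$. For $z=x+iy$ with $y\ge0$, put
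$$
V(z)=\frac1m\log\Bigl(\gamma\prod_j|z-\alpha_j|\Bigr),
\qquad
F(z)=V_x-iV_y=\frac1m\sum_j\frac1{z-\alpha_j}.
$$
Then $V=\frac1m\log P$ on $\mathbb R$, and
$$
|F(z)|\le\frac1y,
\qquad
V_y(z)=\frac1m\sum_j\frac{y-\operatorname{Im}\alpha_j}{|z-\alpha_j|^2}>0 .
\tag{2}
$$
Each term of the last sum has integral $\pi$ over $x\in\mathbb R$. Integrating in $y$, we obtain
$$
V(x+iy)\ge V(x),
\qquad
\int_{\mathbb R}\bigl(V(x+iy)-V(x)\bigr)\,dx\le\pi y .
\tag{3}
$$

(a) By the hypothesis and (3),
$$
\int_1^2V(x+it)\,dx\le V(0)-64t+\pi t\le V(it)-32t .
$$
So $V(x+it)\le V(it)-32t$ for some $x\in[1,2]$. The mean value theorem gives a point $z_0=x_0+it$ with $0<x_0<2$ and $-V_x(z_0)\ge16t$.

Since $1+itF=(1+tV_y)+itV_x$, we have $|1+itF|^2\ge1+t^2V_x^2$. Therefore
$$
g=-\operatorname{Re}\frac{F}{1+itF}=\frac{-V_x}{|1+itF|^2}
$$
is harmonic in the upper half-plane, is continuous up to $\mathbb R$, and satisfies $g\le\min(|V_x|,1/t)$. By (2), $|1+itF(z_0)|\le2$, so $g(z_0)\ge4t$.

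Let $\omega(z)=\frac1\pi\int_S y\,|z-s|^{-2}ds$ be the Poisson integral of the indicator of the open set $S$. We claim that in the half-disc $\{|z|<3,\ y>0\}$,
$$
g(z)\le t+\frac{\omega(z)}t+\frac y{|z-3|^2}+\frac y{|z+3|^2}.
\tag{4}
$$
All four terms on the right are nonnegative and harmonic. By the maximum principle, it suffices to check the boundary.

- At points of $S$ we have $g\le1/t$ and $\omega\to1$.
- At points of $[-3,3]\setminus S$ we have $g\le|V_x|\le t$.
- On the open semicircle, $|z-3|^2+|z+3|^2=36$ and $|z-3|\,|z+3|=6y$. So the last two terms add up to $1/y$, and $g\le|F|\le1/y$.

This proves (4). Since $\omega(z_0)\le|S|/(\pi t)$, evaluating (4) at $z_0$ gives
$$
4t\le t+\frac{|S|}{\pi t^2}+2t .
$$
Thus $|S|\ge\pi t^3$.

(b) Let $z=x+ir$ and $|s|\le r$. We use (3), then the inequality $\log|1+w|\le\operatorname{Re}w+\frac12|w|^2$ with $w=s/(z-\alpha_j)$, and then (2):
$$
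\begin{aligned}
V(x+s)\le V(z+s)
&\le V(z)+sV_x(z)+\frac{s^2}{2m}\sum_j\frac1{|z-\alpha_j|^2}\\
&\le V(z)+r|V_x(z)|+\frac r2V_y(z)\le V(z)+2r|F(z)| .
\end{aligned}
$$
So the integrand in (b) is at most
$$
\sqrt m\,\bigl(V(x+ir)-V(x)\bigr)^{1/2}+\sqrt{2mr}\,|F(x+ir)|^{1/2}.
$$
By (3) and Cauchy–Schwarz, the first term has integral at most $\sqrt{8\pi mr}$ over $(-4,4)$.

For the second term we use the classical proof of Kolmogorov's inequality. Since $\operatorname{Re}(iF)>0$, the principal square root satisfies $\operatorname{Re}\sqrt{iF}\ge(|F|/2)^{1/2}$. The function $\operatorname{Re}\sqrt{iF}$ is harmonic and bounded for $y\ge r$, so Poisson's formula and (2) give
$$
\frac1\pi\int_{\mathbb R}\Bigl(\frac{|F(x+ir)|}2\Bigr)^{1/2}\frac{dx}{1+x^2}
\le\operatorname{Re}\sqrt{iF(i+ir)}\le1 .
$$
Hence $\int_{-4}^4|F(x+ir)|^{1/2}dx\le C$, and (b) follows. ∎

**Lemma 4.** *Let $u$ be harmonic near the closure of $B=B(x,r)$. Suppose that for some $\sigma,\Lambda>0$,*
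$$
\langle|u|\rangle_B\ge|u(x)|+2\sigma,
\qquad
\langle u^2\rangle_B\le\Lambda\sigma^2 .
$$
*Then the sets $U_\pm=\{\pm u>0\}\cap B$ satisfy $|U_\pm|\ge|B|/\Lambda$, and*
$$
\mathcal H^{n-1}(Z\cap B)\ge c\,\Lambda^{-2}r^{n-1}.
$$

*Proof.* Let $u_\pm=\max(\pm u,0)$. By the mean value property,
$$
\langle u_\pm\rangle_B=\tfrac12\bigl(\langle|u|\rangle_B\pm u(x)\bigr)\ge\sigma .
$$
Cauchy–Schwarz gives $\sigma^2\le\Lambda\sigma^2|U_\pm|/|B|$, which is the first claim.

Put $W_v=\{w\in U_+:w+v\in U_-\}$. Since $\int_{B_{2r}}|W_v|\,dv=|U_+||U_-|$, some $v\ne0$ has $|W_v|\ge2^{-n}\Lambda^{-2}|B|$. For every $w\in W_v$, the segment $[w,w+v]$ meets $Z\cap B$. So the orthogonal projection of $Z\cap B$ onto $v^\perp$ contains that of $W_v$, whose $(n-1)$-dimensional measure is at least $|W_v|/(2r)$. Projections do not increase $\mathcal H^{n-1}$, so the second claim follows. ∎

## 3. The local estimate

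From now on, $R=50n$.

**Proposition 5.** *For every $K\ge1$ there are $a_0,c>0$, depending only on $n$ and $K$, with the following property. Let $u$ be harmonic in $B(x_0,Rh)$, with $u(x_0)\ne0$. Suppose that $a\ge a_0$, $|x_1-x_0|=\frac32h$, and*
$$
\sup_{B(x_1,h)}|u|\le e^{-a}|u(x_0)|,
\qquad
\sup_{B(x_0,Rh)}|u|\le e^{Ka}|u(x_0)| .
\tag{5}
$$
*Then*
$$
\mathcal H^{n-1}\bigl(Z\cap B(x_0,5h)\bigr)\ge c\,a\,h^{n-1},
\qquad
|\{u>0\}\cap B(x_0,5h)|\ge c\,h^n .
$$

*Proof.* In this proof, constants may depend on $n$ and $K$. After translating, dilating and multiplying $u$ by a positive number, we may assume that $x_0=0$, $h=1$ and $|u(0)|=e^a$. Put
$$
k=\lceil(K+1)a\rceil,\qquad m=2k,\qquad t=\frac1{384K},\qquad r=\frac{10C_0}{tm},
$$
and take $a_0=\max(2,10C_0/t)$. Then $a\le m\le6Ka$, so $64tm\le a$ and $r\le1$. By (5), $|u|\le1$ on $B(x_1,1)$ and $|u|\le e^k$ on $B_R$.

*Step 1: passing to a polynomial.* Let $p$ be the Taylor polynomial of $u$ at $0$ of order $k-1$. It is harmonic. Taylor's formula along rays, (1), and the inequalities $R-5\ge45n$ and $k^k\le e^kk!$ give
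$$
|u-p|\le\frac{5^k}{k!}\Bigl(\frac{nk}{R-5}\Bigr)^ke^k\le\Bigl(\frac{e^2}9\Bigr)^k\le1
\qquad\text{on }B_5 .
\tag{6}
$$
The polynomial $P=1+p^2$ is positive and has degree at most $m$. Since $P(0)\ge e^{2a}$ and $a\ge2$,
$$
P\le5\le e^{-a}P(0)\le e^{-64tm}P(0)\qquad\text{on }B(x_1,1).
$$

*Step 2: the gradient is large on a set of definite volume.* Let
$$
E=\{x\in B_4:|\nabla P(x)|>tmP(x)\}.
$$
For every unit vector $\xi$ in the spherical cap $|\frac32\xi-x_1|<\frac12$, the segment $\{s\xi:1\le s\le2\}$ lies in $B(x_1,1)$. By Lemma 3(a), applied to $s\mapsto P(s\xi)$, the set $\{s\in\mathbb R:s\xi\in E\}$ has length at least $t^3$. The integral of $|s|^{n-1}$ over this set is therefore at least $ct^{3n}$. Integrating over the cap in polar coordinates gives $|E|\ge2\delta$ for some $\delta=\delta(n,K)>0$.

*Step 3: at most points, $P$ controls its own local average.* Put $P_0=P$ and
$$
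P_j(x)=\frac1{2r}\int_{-r}^rP_{j-1}(x+se_j)\,ds,\qquad j=1,\dots,n .
$$
Each $P_j$ is a positive polynomial of degree at most $m$, and $P_n(x)$ is the average of $P$ over the cube $x+[-r,r]^n$. Apply Lemma 3(b) to $P_{j-1}$ on each line parallel to $e_j$. By Chebyshev's inequality and Fubini's theorem, for every $\lambda>0$,
$$
\bigl|\{x\in(-4,4)^n:P_j(x)>e^\lambda P_{j-1}(x)\}\bigr|\le C\sqrt{mr/\lambda}.
$$
Since $mr=10C_0/t$, we can fix $\lambda=\lambda(n,K)$ so that these $n$ sets have total volume at most $\delta$. Removing them from $E$ leaves a set $E'$ with $|E'|\ge\delta$ and
$$
\langle P\rangle_{B(x,r)}\le CP_n(x)\le Ce^{n\lambda}P(x)\qquad\text{for }x\in E'.
\tag{7}
$$

*Step 4: both signs occur near every point of $E'$.* Let $x\in E'$, $B=B(x,r)\subset B_5$ and $\sigma=\sqrt{P(x)}$. Then $\sigma\ge1$ and $\sigma\ge|p(x)|$. Since
$$
tm\sigma^2<|\nabla P(x)|\le2\sigma|\nabla p(x)|,
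$$
estimate (1) gives
$$
\langle|p|\rangle_B\ge\frac r{C_0}|\nabla p(x)|\ge\frac{rtm}{2C_0}\,\sigma=5\sigma .
$$
Together with (6) and (7), this yields
$$
\langle|u|\rangle_B\ge4\sigma,
\qquad
|u(x)|\le2\sigma,
\qquad
\langle u^2\rangle_B\le2\langle P\rangle_B\le C\sigma^2 .
$$
By Lemma 4, every $x\in E'$ satisfies
$$
\mathcal H^{n-1}\bigl(Z\cap B(x,r)\bigr)\ge cr^{n-1},
\qquad
|\{u>0\}\cap B(x,r)|\ge cr^n .
$$

Finally, for any finite Borel measure $\nu$ on $B_5$, Fubini's theorem gives
$$
\int_{E'}\nu\bigl(B(x,r)\bigr)\,dx\le|B_r|\,\nu(B_5).
$$
Take $\nu$ to be $\mathcal H^{n-1}$ restricted to $Z\cap B_5$, which we may assume finite. We get $\mathcal H^{n-1}(Z\cap B_5)\ge c/r\ge ca$. Taking Lebesgue measure restricted to $\{u>0\}\cap B_5$ gives $|\{u>0\}\cap B_5|\ge c$. ∎

## 4. Proof of Theorem 1

Normalize $M(1/2)=1$, so that $M(1)=2^N$. Let $N_0=N_0(n)\ge1$ be a large constant, fixed below.

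*Case $N\ge N_0$.* Let $x_0$ maximize $(2-|x|)^{n-1}\log^+|u(x)|$ over $\overline{B_2}$. Put $d=2-|x_0|$ and $A=\log^+|u(x_0)|$. Comparison with the points of $B_1$ gives
$$
Ad^{n-1}\ge N\log2>0 .
\tag{8}
$$
In particular, $A=\log|u(x_0)|$ and $\frac12<|x_0|<2$. By maximality,
$$
\log|u(x)|\le A\Bigl(\frac d{2-|x|}\Bigr)^{n-1}\qquad\text{for }x\in B_2 .
$$
Put
$$
h=\frac d{2R},\qquad x_1=x_0-\frac{3h}2\,\frac{x_0}{|x_0|},\qquad a=\frac A{4R+1}.
$$

- On $B(x_0,Rh)\subset B_2$ we have $2-|x|\ge d/2$. Hence $\log|u|\le2^{n-1}A$ there.
- On $B(x_1,h)$ we have $2-|x|\ge d+\frac h2=\frac{4R+1}{4R}\,d$. Hence $\log|u|\le\frac{4R}{4R+1}A=A-a$ there.

Thus (5) holds with $K=2^{n-1}(4R+1)$. Since $d<2$, (8) gives $a\ge cN$. We fix $N_0$ so large that this forces $a\ge a_0(n,K)$. Proposition 5 and (8) now give
$$
\mathcal H^{n-1}(Z\cap B_2)\ge c\,a\,h^{n-1}\ge c\,Ad^{n-1}\ge cN .
$$
This proves both assertions when $N\ge N_0$.

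*Case $N<N_0$.* The first assertion is trivial. Suppose that $u(0)=0$. The mean value property on the balls $B(x,\frac12)$, $x\in B_{1/2}$, gives
$$
\langle|u|\rangle_{B_1}\ge2^{-n}M(1/2)=2^{-n}.
$$
Also $\langle u^2\rangle_{B_1}\le4^{N_0}$. Lemma 4 with $\sigma=2^{-n-1}$ gives $\mathcal H^{n-1}(Z\cap B_1)\ge c$. Since $N<N_0$, the second assertion follows. ∎

Applying Theorem 1 to $u(x/4)$ proves Nadirashvili's conjecture: if $u$ is harmonic in $B_1$ and $u(0)=0$, then $\mathcal H^{n-1}(Z\cap B_1)\ge c$.

## 5. Proof of Theorem 2

We may assume that $M(1)<\infty$. Harnack's inequality for $M(1)\pm u$ gives $M(1/2)\le(1-c)M(1)$, so $N\ge c$. It therefore suffices to prove the theorem with $\log(2+N)$ in place of $\log(1+N)$.

Let $d\xi$ be normalized surface measure on $\mathbb S^{n-1}$. For $0<r<1$ put
$$
L(r)^2=\int u(r\xi)^2\,d\xi,\qquad\beta(r)=\frac{rL'(r)}{L(r)} .
$$
Expanding $u$ in homogeneous harmonic polynomials [ABR, Chapter 5] gives $L(r)^2=\sum_kc_kr^{2k}$ with $c_k\ge0$. Hence $L$ is positive and nondecreasing, and $\log L$ is convex in $\log r$. In other words, $\beta$ is nonnegative and nondecreasing.

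For $\rho\ge0$ and $s>0$ with $\rho+\frac54s<1$, we have
$$
\int\sup_{B(\rho\xi,s)}u^2\,d\xi\le5^nL\bigl(\rho+\tfrac54s\bigr)^2 .
\tag{9}
$$
Indeed, the mean value inequality on balls of radius $s/4$ bounds the supremum by $5^n\langle u^2\rangle_{B(\rho\xi,5s/4)}$. After averaging in $\xi$, we are integrating $5^nu^2$ against a rotation invariant probability measure on $B_{\rho+5s/4}$. Since $L$ is nondecreasing, (9) follows.

Taking $\rho=0$ and $s=\frac12$ gives $M(1/2)\le CL(5/8)$. Consequently,
$$
\beta(1/2)\log\frac65\le\log\frac{L(3/4)}{L(5/8)}\le\log\frac{CM(1)}{M(1/2)}\le C(1+N).
\tag{10}
$$

**Lemma 6.** *There is $C_1=C_1(n)\ge1$ with the following property. Let $I\subset[\frac14,\frac12]$ be an interval of length $w$ on which $b\le\beta\le2b$. If $bw\ge C_1$, then*
$$
\bigl|\{x:u(x)>0,\ |x|\in I\}\bigr|\ge cw^n .
$$

*Proof.* Let $\rho$ be the midpoint of $I$, and put $h=w/(4R)$ and $a=bh/4$. On $I$ we have $2b\le L'/L\le8b$. Hence
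$$
L\bigl(\rho-\tfrac14h\bigr)\le e^{-2a}L(\rho),
\qquad
L\bigl(\rho+\tfrac54Rh\bigr)\le e^{40Ra}L(\rho).
$$
Let $K=40R+1$. Since $a\ge C_1/(16R)$, we can choose $C_1$ so that $a\ge a_0(n,K)$ and $e^{2a}>2\cdot5^n$. Two applications of (9) give
$$
\int\Bigl(e^{4a}\sup_{B((\rho-\frac32h)\xi,\,h)}u^2+e^{-80Ra}\sup_{B(\rho\xi,\,Rh)}u^2\Bigr)d\xi
\le2\cdot5^nL(\rho)^2<\int e^{2a}u(\rho\xi)^2\,d\xi .
$$
So for some $\xi$, the integrand on the left is strictly smaller than $e^{2a}u(\rho\xi)^2$. Put $x_0=\rho\xi$ and $x_1=(\rho-\frac32h)\xi$. Then $u(x_0)\ne0$ and (5) holds. Since $B(x_0,Rh)\subset\{x:|x|\in I\}$, Proposition 5 gives the claim. ∎

To finish the proof of Theorem 2, put $b_0=16C_1$.

*Case $\beta(1/4)<b_0$.* Then
$$
\langle u^2\rangle_{B_{1/4}}\le L(1/4)^2\le4^{b_0}L(1/8)^2\le4^{b_0}M(1/8)^2 .
$$
The mean value property gives $\langle|u|\rangle_{B_{1/4}}\ge2^{-n}M(1/8)$. Since $u(0)=0$, Lemma 4 with $\sigma=2^{-n-1}M(1/8)$ yields $|\{u>0\}\cap B_{1/4}|\ge c$, which is enough.

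*Case $\beta(1/4)\ge b_0$.* The intervals
$$
I_j=\bigl\{r\in[\tfrac14,\tfrac12]:2^jb_0\le\beta(r)<2^{j+1}b_0\bigr\},\qquad j\ge0,
$$
partition $[\frac14,\frac12]$. By (10), the number $J$ of nonempty ones is at most $C\log(2+N)$.

Let $w_j=|I_j|$, and call $j$ good if $2^jb_0w_j\ge C_1$. The other intervals have total length at most $2C_1/b_0=\frac18$, so the good ones have total length at least $\frac18$. The corresponding shells are disjoint. Lemma 6 and Hölder's inequality give
$$
|\{u>0\}\cap B_{1/2}|
\ge c\sum_{j\text{ good}}w_j^n
\ge cJ^{1-n}\Bigl(\sum_{j\text{ good}}w_j\Bigr)^n
\ge c\bigl(\log(2+N)\bigr)^{1-n}.
$$
This proves Theorem 2. ∎
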